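\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bD}{\mathbb{D}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Analytic realization for Morse-Bott functions]{Analytic realization of the Thom-Smale complex of an arbitrary Morse-Bott function}
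\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the Thom-Smale complex of any Morse-Bott function on a closed Riemannian manifold by eigenforms of the deformed Hodge Laplacian. Zhuang obtained such a realization when the critical set is a finite union of orbits of a compact Lie group, the gradient flow satisfies a transversality condition, and the metric is adjusted near the critical set. We remove all three hypotheses. First, on the topological side, we define the complex without transversality and truncate it by the spectrum of a weighted Laplacian on the critical set. Second, on the analytic side, we prove that integration identifies the Witten instanton complex at level $\alpha$ with the truncation at level $\alpha$, unless $\alpha$ is within relative distance $O(1/T)$ of that spectrum. This holds uniformly for $1/T\leqslant\alpha\leqslant\theta T$, where $\theta$ is any number below the first excited level of the normal harmonic oscillator. Both this level and the order $1/T$ are optimal. As a corollary, we obtain Eyring-Kramers asymptotics in every degree, with no genericity assumption.
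\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f$ be a Morse function on a closed manifold, and put $d_T=e^{-Tf}de^{Tf}$ and $D_T=d_T+d_T^*$. Witten \cite{W} proposed that for large $T$, the low-lying eigenforms of $D_T^2$ reproduce the Thom-Smale complex of $f$. Helffer and Sj\"ostrand \cite{HS4} established this, and Bismut and Zhang \cite{BZ,Zhang} gave a proof in which the isomorphism is integration over the unstable manifolds.

One would like to have the same theorem for Morse-Bott functions. The topological side is then the complex of Austin and Braam \cite{AB} (see also \cite{BH}), whose cochains are differential forms on the critical set. On the analytic side, the smallest eigenvalues were counted in \cite{Bi,HSBott} to prove the Morse-Bott inequalities, and more recently in \cite{JQY} on stratified spaces. For metrics adapted to $f$, Prokhorenkov \cite{P} showed that the bounded eigenvalues converge to those of a Laplacian on the critical set. An extension of the Helffer-Sj\"ostrand theory to this setting is anticipated in \cite{Bu}. However, the Austin-Braam complex is usually infinite dimensional, and the Laplacian of the critical set has unbounded spectrum. For this reason, Zhuang \cite{Z} describes the analytic realization as a long-standing open question.

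The closest result known to us is \cite[Theorem 1.8]{Z}. There, a compact connected Lie group $G$ acts on an oriented manifold, and three hypotheses are made: the critical set consists of finitely many orbits; the unstable manifold of each critical point is transverse to the stable manifold of each critical orbit; and the metric is adjusted to a model near the critical set. The invariant forms on the critical set then form a finite-dimensional space, on which the Laplacian has a largest eigenvalue $\alpha_0$. The theorem identifies the invariant instanton complex at a fixed level $\alpha>\alpha_0$ with the invariant Thom-Smale complex. Transversality is a real restriction. Some Morse-Bott functions satisfy it for no metric \cite{L}, and Bao, Huq and Ning \cite{BHN} obtain it for generic invariant metrics only after perturbing the function.

In this paper, we assume only the following.

\begin{assumption}\label{ass}
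$M$ is a closed $m$-dimensional Riemannian manifold, and $f$ is a Morse-Bott function on $M$. A compact Lie group $G$, \emph{which may be trivial}, acts on $M$ by isometries preserving $f$.
\end{assumption}

The main case is that of the trivial group. We carry $G$ along in order to include the setting of \cite{Z}.

We start with the topological side. Let $S$ be the critical set, $\varpi:N=TS^\perp\to S$ its normal bundle, and $A$ the Hessian of $f$, viewed as an endomorphism of $N$. We split $N=N^-\oplus N^+$ and $A=A_-\oplus A_+$ according to the sign of $A$. The ranks $i$ of $N^-$ and $i'$ of $N^+$ are locally constant on $S$. Let $\cE$ be the orientation bundle of $N^-$. We give $N$ the fiber metric $|y|^2=\langle|A|y,y\rangle$. By Lemma \ref{chart}, a neighborhood of $S$ is identified with $\{|y|<2\varepsilon\}\subseteq N$ in such a way that
\begin{equation}\label{morse}
f=f_S-\tfrac12|y_-|^2+\tfrac12|y_+|^2,\qquad f_S\coloneqq f\circ\varpi.
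\end{equation}
Let $f_1<\dots<f_r$ be the critical values, and take $\varepsilon^2$ smaller than their differences. We put
\[
S_j=S\cap f^{-1}(f_j),\qquad \bD_j=\{y\in N^-|_{S_j}:|y|\leqslant\varepsilon\},\qquad M_{j-1}=\{f\leqslant f_j-\varepsilon^2/2\},
\]
and $M_r=M$. Thus $M_0=\emptyset$ and $\partial\bD_j\subseteq M_{j-1}$. The space of cochains is
\[
\cC^k=\bigoplus_{j=1}^r\cC^k_j,\qquad \cC_j^k=\Omega^{k-i}(S_j,\cE)^G,
\]
where the degree is shifted separately on each component. Let $I_ju\in\cC_j^*$ be the integral of an invariant form $u$ along the fibers of $\bD_j\to S_j$.

\begin{definition}\label{TS}
A \emph{Thom-Smale complex} of $f$ is a differential $\partial$ on $\cC^*$ together with a cochain map $\Phi=(\Phi_j):\Omega^*(M)^G\to\cC^*$ such that:
\begin{enumerate}[label=(t\arabic*)]
\item\label{t1} $\partial=d+\delta$, where $\delta$ is continuous and maps $\cC_j^*$ into $\bigoplus_{l>j}\cC_l^*$;
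\item\label{t2} $\Phi_ju=I_ju+B_j(u|_{M_{j-1}})$ for a continuous linear map $B_j:\Omega^*(M_{j-1})^G\to\cC_j^*$.
\end{enumerate}
Continuity refers to the $C^\infty$ topologies.
\end{definition}

\begin{theorem}\label{top}
Under Assumption \ref{ass}, a Thom-Smale complex exists, and its map $\Phi$ is a quasi-isomorphism. Up to filtered isomorphism, $(\cC^*,\partial)$ is independent of all choices, including the metric. Whenever the Austin-Braam complex of $-\nabla f$ is defined, its invariant part, with $\Phi$ given by integration over the unstable manifolds, is a Thom-Smale complex.
\end{theorem}

We fix any Thom-Smale complex, and give $\cC^*$ the weighted norm
\begin{equation}\label{weight}
\|\omega\|^2=\int_S|\omega|^2\,w\,dv_S,\qquad w=\left(\frac{\det|A_-|}{\det A_+}\right)^{1/2}.
\end{equation}
Let $d^*$ be the adjoint of $d$ for this norm, $D_S=d+d^*$, and $\Delta_S=D_S^2$. For $\beta\geqslant0$, let $\Pi_\beta$ be the spectral projection of $\Delta_S$ onto $[0,\beta]$, and let $\cK_\beta=\im d^*\cap\ker\Pi_\beta$.

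\begin{definition}
The \emph{truncation at level $\beta$} is the quotient complex
\[
\cC^*(\beta)=\cC^*/(\cK_\beta+\partial\cK_\beta).
\]
We denote the quotient map by $p_\beta$.
\end{definition}

By Lemma \ref{trunc}, $\cC^*(\beta)$ is identified with the finite-dimensional space $\im\Pi_\beta$, the map $p_\beta$ is a quasi-isomorphism, and $\bigcap_\beta\ker p_\beta=0$. This is an instance of homological perturbation, which Zhou \cite{Zhou} applied to Morse-Bott theory. In particular, $\cC^*(0)$ corresponds to his minimal complex.

We turn to the analytic side. The \emph{Witten instanton complex} at level $\alpha$ is
\[
F_T^*(\alpha)=\bigoplus_{0\leqslant\lambda\leqslant\alpha}\{u\in\Omega^*(M)^G:D_T^2u=\lambda u\},
\]
with differential $d_T$. It is mapped to $\cC^*$ by the cochain map $\Phi_T=\Phi\circ e^{Tf}$. To measure $\Phi_T$, we use the locally constant functions $n_T$ and $\cN_T$ on $S$ and the norm $\|\cdot\|_T$ given by
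\[
n_T=(T/\pi)^{(i-i')/4},\qquad \cN_T=n_Te^{-Tf},\qquad \|\omega\|_T=\|\cN_T\,\omega\|.
\]

For $x\in S$, let $e_a$ be an orthonormal eigenbasis of $A_x$ for the Riemannian metric, with eigenvalues $\sigma_a$, dual basis $e^a$ and coordinates $t_a$. Consider the harmonic oscillator
\begin{equation}\label{osc}
\cH_{x,T}=\sum_a\left(-\partial_{t_a}^2+T^2\sigma_a^2t_a^2+T\sigma_a[e^a\wedge,\iota_{e_a}]\right)\quad\text{on }L^2(N_x,\wedge^*T_x^*M).
\end{equation}
Let $\Lambda_x$ be the smallest positive eigenvalue of $\cH_{x,1}$ on the elements invariant under the stabilizer $G_x$, with $\Lambda_x=\infty$ if $N_x=0$. We put $\Lambda=\inf_x\Lambda_x$. Then $\Lambda\geqslant2\min_{x,a}|\sigma_a|>0$, with equality in the first inequality when $G$ is trivial.

Our main result is the following. For some applications, see Corollaries \ref{large} and \ref{small}.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, let $0<\theta<\Lambda$. There are $K,T_0>0$ such that the following hold for all $T\geqslant T_0$ and all $\alpha\in[1/T,\theta T]$.
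\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $\Phi_T:F_T^*(\alpha)\to\cC^*$ is an injective quasi-isomorphism, and
\[
\big|\,\|\Phi_Tu\|_T-\|u\|\,\big|\leqslant KT^{-1/2}\|u\|\qquad(u\in F_T^*(\alpha)).
\]
\item The map $p_\beta\Phi_T:F_T^*(\alpha)\to\cC^*(\beta)$ is injective if $\beta\geqslant(1+K/T)\alpha$, and surjective if $0\leqslant\beta\leqslant(1-K/T)\alpha$.
\item If $\Delta_S$ has no eigenvalue in $[(1-K/T)\alpha,(1+K/T)\alpha]$, then
\[
p_\alpha\Phi_T:F_T^*(\alpha)\longrightarrow\cC^*(\alpha)
\]
is a cochain isomorphism.
\end{enumerate}
\end{theorem}

In particular, (3) applies for large $T$ to every fixed $\alpha>0$ outside the spectrum of $\Delta_S$. Some truncation is unavoidable when $\dim\cC^*=\infty$, since $F^*_T(\alpha)$ is finite dimensional.

\begin{remark}
The theorem is optimal in two respects. For every $(M,f,G)$ and every metric, the estimate in (1) fails as soon as $\theta>\Lambda$ (Proposition \ref{sharp}). Also, $K/T$ cannot in general be replaced by $o(1/T)$ in (2) or (3) (Example \ref{torus}).
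\end{remark}

In the setting of \cite{Z}, no truncation is needed, and we obtain the full range of levels.

\begin{corollary}\label{orbits}
Suppose in addition that $S$ is a finite union of orbits, and let $\alpha_0$ be the largest eigenvalue of $\Delta_S$ on $\cC^*$. For $0<\theta<\Lambda$, there is $K'>0$ such that for large $T$, the map $\Phi_T:F_T^*(\alpha)\to\cC^*$ is a cochain isomorphism whenever
\[
\alpha_0+K'/T\leqslant\alpha\leqslant\theta T.
\]
For large $T$, it is not surjective if $\alpha<\alpha_0$ is fixed, and it is not injective if $\alpha=\theta T$ with $\theta>\Lambda$.
\end{corollary}

The main idea is to compare the two sides through maps which respect the differentials. Using the Thom forms of Mathai and Quillen \cite{MQ} on $N^-$ and on $N^+$, we construct
\[
J:\cC^*\to\Omega^*(M)^G,\qquad Q:\Omega^*(M)^G\to\cC^*,\qquad QJ=1.
\]
They intertwine $d$ and $d_T$ up to exponentially small errors, whatever the metric is. The weight $w$ is exactly the one for which $Q$ is close to $J^*$, and so $Q$ almost intertwines $D_T$ and $D_S$. As a result, we need no asymptotic expansion of eigenforms, and the estimates are uniform up to levels of order $T$. The localization near $S$ follows the pattern of Bismut and Lebeau \cite{BL}, and the comparison of spectral projections is a variant of the argument of Davis and Kahan \cite{DK}. Effective operators on a critical submanifold go back to \cite{W,HS6}.

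The paper is arranged as follows. Sections \ref{s2} and \ref{s3} treat the topological side and prove Theorem \ref{top}. Sections \ref{s4} and \ref{s5} prepare the Sobolev estimates and the maps $J$ and $Q$. In Sections \ref{s6} and \ref{s7}, we locate the low-lying eigenforms and prove Theorem \ref{main}. Section \ref{s8} contains the optimality statements, the proof of Corollary \ref{orbits}, and the eigenvalue asymptotics.

\section{Charts and truncations}\label{s2}
In this section, we construct the chart \eqref{morse} and describe the complexes $\cC^*(\beta)$. The first lemma is the equivariant Morse-Bott lemma (cf.\ \cite[Lemma 4.1]{Wa}), with an addendum that accommodates unstable manifolds.

\begin{lemma}\label{chart}
For small $\varepsilon$, there is an equivariant embedding $\varphi:\{|y|<2\varepsilon\}\to M$ such that $\varphi$ and $d\varphi$ are the identity along $S$, and \eqref{morse} holds. Suppose that $W\supseteq S$ is an invariant submanifold with a smooth equivariant retraction onto $S$, whose fibers $W_x$ satisfy $T_xW_x=N_x^-$. Then we can arrange that $\varphi$ maps $N_x^-$ into $W_x$.
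\end{lemma}
\begin{proof}
Let $\varphi_0$ be the normal exponential map. If $W$ is given, we define $\varphi_0(y)$ instead by following the geodesic of $W_x$ with initial vector $y_-$ for unit time, transporting $y_+$ along it, and applying the exponential map of $M$. Taylor's formula with integral remainder gives
\[
2(f\circ\varphi_0-f_S)=-(\Gamma_-y_-,y_-)+2(\Gamma_0y_+,y_-)+(\Gamma_+y_+,y_+).
\]
The coefficients are smooth and equivariant in $y$, the $\Gamma_\pm$ are symmetric, and $\Gamma_\pm=1$, $\Gamma_0=0$ on $S$. The right side equals $-|y_-'|^2+|y_+'|^2$, where
\[
y_-'=\Gamma_-^{1/2}y_--\Gamma_-^{-1/2}\Gamma_0y_+,\qquad y_+'=(\Gamma_++\Gamma_0^t\Gamma_-^{-1}\Gamma_0)^{1/2}y_+.
\]
The map $y\mapsto y'$ is equivariant, preserves $N_x$ and $N_x^-$, and has derivative the identity along $S$. We compose $\varphi_0$ with its inverse.
\end{proof}

Next, let $h_\beta=d^*\Delta_S^{-1}(1-\Pi_\beta)$. It preserves each $\cC_j^*$, so $\delta h_\beta$ is nilpotent by \ref{t1}.

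\begin{lemma}\label{trunc}
For any differential satisfying \ref{t1}, we have $\cC^*=\im\Pi_\beta\oplus\cK_\beta\oplus\partial\cK_\beta$, and $\cK_\beta\oplus\partial\cK_\beta$ is acyclic. Under the resulting identification $\cC^*(\beta)=\im\Pi_\beta$,
\begin{equation}\label{pbeta}
p_\beta=\Pi_\beta(1+\delta h_\beta)^{-1}.
\end{equation}
Moreover, $\bigcap_\beta\ker p_\beta=0$.
\end{lemma}
\begin{proof}
Hodge theory gives $\cC^*=\im\Pi_\beta\oplus\cK_\beta\oplus d\cK_\beta$. The operator $h_\beta$ vanishes on the first two summands, and $h_\beta d=1$ on $\cK_\beta$. Hence the automorphism $1+\delta h_\beta$ fixes the first two summands, and sends $d\omega$ to $\partial\omega$ for $\omega\in\cK_\beta$. This gives the decomposition, the injectivity of $\partial$ on $\cK_\beta$, and \eqref{pbeta}. If $\omega_j$ is the first nonzero component of $\omega\neq0$, then $(p_\beta\omega)_j=\Pi_\beta\omega_j$, which is nonzero for large $\beta$.
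\end{proof}

\section{Topological realization}\label{s3}
In this section, we prove Theorem \ref{top}. The construction is the de Rham form of attaching the disc bundles $\bD_j$ one after another.

We integrate along fibers with the convention $\varpi_*(\varpi^*\omega\wedge v)=\omega\wedge\varpi_*v$. Stokes' theorem reads
\begin{equation}\label{stokes}
I_jdu=dI_ju+\tau_j(u|_{M_{j-1}}),
\end{equation}
where $\tau_j$ is integration along the fibers of $\partial\bD_j$, with a sign depending on the degree. Applying \eqref{stokes} to $du$ gives $\tau_jd=-d\tau_j$.

By Bott's theorem \cite{Bott}, $M_{j-1}\cup\bD_j$ is a deformation retract of $M_j$. Together with the Thom isomorphism with twisted coefficients \cite[Theorem 7.10]{BT} and averaging over $G$, this shows that
\begin{equation}\label{thom}
I_j:\ker\left(\Omega^*(M_j)^G\to\Omega^*(M_{j-1})^G\right)\longrightarrow(\cC_j^*,d)
\end{equation}
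is a quasi-isomorphism. Let $\cC^*_{\leqslant j}=\bigoplus_{l\leqslant j}\cC_l^*$. By induction and the five lemma, every cochain map $\Omega^*(M_j)^G\to\cC^*_{\leqslant j}$ satisfying \ref{t1} and \ref{t2} is a quasi-isomorphism.

\begin{proof}[Proof of Theorem \ref{top}]
\textbf{Existence.} Suppose that $\partial$ and $\Phi:\Omega^*(M_{j-1})^G\to\cC^*_{\leqslant j-1}$ have been constructed. For $j=1$, both spaces are zero. Hodge theory with absolute boundary conditions \cite[Chapter 5, \S9]{Ta} gives continuous equivariant operators $P$ and $H_0$ on $\Omega^*(M_{j-1})$ with
\[
1-P=dH_0+H_0d,
\]
where $P$ projects onto the harmonic representatives of the cohomology.

We compose $p_0$ with a linear projection of the finite-dimensional complex $\cC^*_{\leqslant j-1}(0)$ onto its cohomology, then with the inverse of the isomorphism induced by $\Phi$, and take harmonic representatives. This gives a continuous cochain map $\Psi:\cC^*_{\leqslant j-1}\to\im P$ with $\Psi\Phi P=P$ on invariant forms. Since $d\Psi=0$, the operator $H=(1-\Psi\Phi)H_0$ satisfies
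\[
1-\Psi\Phi=dH+Hd.
\]
On $\cC^*_{\leqslant j}=\cC^*_{\leqslant j-1}\oplus\cC_j^*$, we define
\[
\partial(a,b)=(\partial a,\ db+\tau_j\Psi a),\qquad \Phi_ju=I_ju-\tau_jH(u|_{M_{j-1}}).
\]
Then $\partial^2=0$, because $\tau_jd=-d\tau_j$. Omitting restrictions, \eqref{stokes} gives
\[
\Phi_jd=dI_j+\tau_j(1-Hd)=dI_j+\tau_jdH+\tau_j\Psi\Phi=d\Phi_j+\tau_j\Psi\Phi.
\]
So the extended $\Phi$ is a cochain map, and the induction continues.

\smallskip
\noindent\textbf{Uniqueness.} Let $(\partial,\Phi)$ and $(\partial',\Phi')$ be two Thom-Smale complexes. The bundles $\cE$ for different metrics are canonically isomorphic. We may assume that $\varepsilon$ is the same for both, since decreasing $\varepsilon$ only moves the integral over an annulus into $B_j$. Filter $\Omega^*(M)^G$ by the kernels of the restrictions to the $M_{j-1}$, and $\cC^*$ by $\bigoplus_{l\geqslant j}\cC^*_l$. By \eqref{thom}, $\Phi$ and $\Phi'$ are quasi-isomorphisms on the graded pieces. For finitely filtered complexes of vector spaces, such maps are filtered homotopy equivalences. Hence there is a filtered cochain map $V:(\cC^*,\partial)\to(\cC^*,\partial')$ which induces a quasi-isomorphism $V_j$ of each $(\cC_j^*,d)$.

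Write $\cC_j^*$ as the sum of its harmonic part and an acyclic complex. Then $V_j$ is homotopic to an automorphism which is the identity on the acyclic summand, say $V_j-dk_j-k_jd$. With $k=\bigoplus k_j$, the cochain map $V-\partial'k-k\partial$ is bijective on the graded pieces. It is therefore a filtered isomorphism.

\smallskip
\noindent\textbf{The Austin-Braam complex.} In the situation of \cite[Section 3]{AB} or \cite[Sections 2 and 3]{Z}, the compactified unstable manifolds and spaces of flow lines are smooth compact bundles with corners over $S$. The differential is $d$ plus pullbacks and fiber integrals through the spaces of flow lines. These operations are continuous and strictly raise the critical value, which is \ref{t1}. We apply Lemma \ref{chart} with $W$ the local unstable manifold. Then $\bD_j$ is the part of the unstable manifold of $S_j$ where $f\geqslant f_j-\varepsilon^2/2$. Integration over the remaining part defines $B_j$, which gives \ref{t2}.
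\end{proof}

\section{Deformed Hodge Laplacian and Sobolev estimates}\label{s4}
In this section, we record the elliptic estimates for $D_T$ at the scale $T^{-1/2}$.

\begin{notation}
From now on, $T$ is large. We write $a\lesssim b$ or $a=O(b)$ for bounds whose constants do not depend on $T$, $\alpha$, $\beta$, or the forms involved. The letter $c$ denotes a small positive constant. We let $P_\alpha$ be the orthogonal projection onto $F_T^*(\alpha)$.
\end{notation}

The operator $d_T^*D_T^{-2}$ contracts the complement of $F_T^*(\alpha)$. Hence the inclusion of $F_T^*(\alpha)$ in $(\Omega^*(M)^G,d_T)$ is a quasi-isomorphism, and by Theorem \ref{top}, so is $\Phi_T$. We also have Witten's formula \cite{W,Zhang}
\begin{equation}\label{bochner}
D_T^2=\nabla^*\nabla+\mathcal R+T^2|df|^2+TL,\qquad L=\sum_{a,b}\operatorname{Hess}f(e_a,e_b)[e^a\wedge,\iota_{e_b}],
\end{equation}
where $e_a$ is here an orthonormal frame of $TM$, and $\mathcal R$ is a curvature endomorphism.

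Fix finitely many vector fields $X$ that span every tangent space. Let $\|u\|_{(s)}$ be the sum of the norms $\|Z_1\cdots Z_lu\|$ with $l\leqslant s$, where each $Z$ is one of the operators $T^{-1/2}\nabla_X$ or $T^{1/2}(Xf)$. Near $S$, take local coordinates $x$ on $S$ and orthonormal frames of $N^\pm$, and write
\begin{equation}\label{rescale}
u(x,y)=T^{(i+i')/4}\,\tilde u(x,Y),\qquad Y=\sqrt T\,y.
\end{equation}
Since $|df|$ is comparable to $|y|$, the norm $\|u\|_{(s)}$ is locally equivalent, uniformly in $T$, to the sum of the $L^2$ norms of $Y^a\partial_Y^b(T^{-1/2}\partial_x)^l\tilde u$ with $|a|+|b|+|l|\leqslant s$.

\begin{lemma}\label{elliptic}
For each $s\geqslant0$ and all smooth forms $u$,
\[
T^{-1/2}\left(\|d_Tu\|_{(s)}+\|d_T^*u\|_{(s)}\right)\lesssim\|u\|_{(s+1)}\lesssim T^{-1/2}\|D_Tu\|_{(s)}+\|u\|_{(s)}.
\]
Consequently, $\|u\|_{(s)}\lesssim\sum_{l\leqslant s}\|(T^{-1/2}D_T)^lu\|$. For any fixed $\theta>0$ and $u\in F_T^*(\theta T)$, we have $\|u\|_{(s)}\lesssim\|u\|$, and each $C^l$ norm of $u$ is at most a power of $T$ times $\|u\|$.
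\end{lemma}
\begin{proof}
The first inequality follows from $d_T=d+Tdf\wedge$. For $s=0$, the second follows from \eqref{bochner}. Each commutator $[T^{-1/2}D_T,Z]$ is the sum of a fixed smooth endomorphism and $T^{-1}$ times a fixed first order operator. Hence
\[
\|[T^{-1/2}D_T,Z_1\cdots Z_s]u\|\lesssim\|u\|_{(s)},
\]
and the general case follows from the case $s=0$ applied to $Z_1\cdots Z_su$. The remaining statements follow by induction and the Sobolev embedding.
\end{proof}

\section{Metrics, connections and Thom forms}\label{s5}
In this section, we construct $J$ and $Q$. The Riemannian metric of $M$ is left unchanged.

Choose invariant connections on $N^\pm$ that preserve $|y|^2$. The construction of Mathai and Quillen \cite{MQ} gives closed invariant forms on $N^\pm$, with values in the respective orientation bundles,
\[
U_T^-=(T/\pi)^{i/2}e^{-T|y_-|^2}\sum_{l\geqslant0}T^{-l}\xi_l^-,\qquad
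U_T^+=(T/\pi)^{i'/2}e^{-T|y_+|^2}\sum_{l\geqslant0}T^{-l}\xi_l^+.
\]
They have degrees $i$ and $i'$. The sums are finite, and the $\xi_l^\pm$ are smooth and independent of $T$. The form $\xi_0^\pm$ is the vertical volume form, and $\xi_l^\pm$ has lower vertical degree for $l\geqslant1$. We pull these forms back to $N$, whose fibers we orient with $N^-$ first.

Let $0\leqslant\chi\leqslant1$ be a smooth function of $|y|$, equal to $1$ for $|y|\leqslant\varepsilon/2$ and supported in $|y|<\varepsilon$. With $dy$ the Lebesgue measure of the fiber metric $|y|^2$, put
\[
\gamma_T=(T/\pi)^{(i+i')/4}e^{-T|y|^2/2},\qquad\kappa_T=\int_{N_x}\chi^2\gamma_T^2\,dy=1+O(e^{-cT}).
\]
We define
\begin{align}
J\omega&=n_T^{-1}\,\chi\,e^{-T(f-f_S)}\,\varpi^*\omega\wedge U_T^-,\label{J}\\
Qu&=\kappa_T^{-1}n_T\,\varpi_*\big(\chi\,e^{T(f-f_S)}\,u\wedge U_T^+\big).\label{Q}
\end{align}
Both maps are equivariant and bounded on $L^2$. Adjoints are taken with respect to \eqref{weight}.

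\begin{proposition}\label{JQ}
We have $QJ=1$. In the $L^2$ operator norms,
\begin{gather}
d_TJ-Jd=O(e^{-cT}),\qquad Qd_T-dQ=O(e^{-cT}),\label{chain}\\
Q-J^*=O(T^{-1/2}),\qquad J^*J=1+O(T^{-1}).\label{adjoint}
\end{gather}
Moreover, for each $s\geqslant0$,
\begin{equation}\label{comm}
\|[D_T,JQ]u\|_{(s)}\lesssim\|u\|_{(s+1)}.
\end{equation}
\end{proposition}
\begin{proof}
The part of $U_T^-\wedge U_T^+$ of top vertical degree is $\gamma_T^2\,\xi_0^-\wedge\xi_0^+$, so $QJ=1$. By \eqref{morse}, the scalar factors in \eqref{J} and \eqref{Q} combine to $\chi\gamma_T$, apart from $\kappa_T^{-1}$. Since $U_T^\pm$ are closed, the operators in \eqref{chain} are obtained, up to sign, by replacing $\chi$ with $d\chi\wedge$. The function $\gamma_T$ is exponentially small on the support of $d\chi$, which proves \eqref{chain}.

We can also write
\[
J\omega=\chi\gamma_T\,a_T(\varpi^*\omega),\qquad Q^*\omega=\chi\gamma_T\,b_T(\varpi^*\omega),
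\]
where $a_T=a+O(T^{-1})$ and $b_T=b+O(T^{-1})$ are bundle maps, the errors being measured in $C^\infty$, and $a(\eta)=\eta\wedge\xi_0^-$. We compute $b$ along $S$. There the horizontal space is $TS$, it is orthogonal to $N$, and in the Riemannian metric
\[
|\xi_0^-|^2=\det|A_-|,\qquad dv_M=(\det|A|)^{-1/2}\,dy\,dv_S.
\]
Let $u'\wedge\xi_0^-$ be the component of $u$ whose vertical part is $\xi_0^-$. This is the only component contributing to $\varpi_*(u\wedge\xi_0^+)$. Since $\det|A_-|\,(\det|A|)^{-1/2}=w$, we have along $S$
\begin{equation}\label{why}
\langle u,\eta\wedge\xi_0^-\rangle\,dv_M=\langle u',\eta\rangle\,w\,dy\,dv_S.
\end{equation}
Thus $b=a$ along $S$, and $b_T-a_T=O(|y|+T^{-1})$. This gives $Q^*-J=O(T^{-1/2})$.

The operator $J^*J$ is the bundle endomorphism $\int\chi^2\gamma_T^2E_T\,dy$, where $E_T$ is built from $a_T^*a_T$ and the volume density. By \eqref{why}, $E_T$ equals $1$ plus a term linear in $y$ plus $O(|y|^2+T^{-1})$. The linear term integrates to zero, which proves \eqref{adjoint}.

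For \eqref{comm}, we use the identity
\[
[D_T,JQ]=[d_T,JQ]-[d_T,JQ]^*+[d_T^*,\,JQ-(JQ)^*].
\]
Locally, $JQ-(JQ)^*$ is a family of integral operators on the fibers $N_x$, with kernels
\[
(\chi\gamma_T)(y)\,(\chi\gamma_T)(y')\,k_T(x,y,y').
\]
Here $k_T$ is bounded in $C^\infty$, and $k_T(x,0,0)=O(T^{-1})$ in $C^\infty$ because $a=b$ along $S$. After the rescaling \eqref{rescale}, the kernel becomes $T^{-1/2}$ times a family which is bounded in the Schwartz space in $(Y,Y')$, together with all its $x$-derivatives. So $JQ-(JQ)^*$ is $O(T^{-1/2})$ in every norm $\|\cdot\|_{(s)}$, and Lemma \ref{elliptic} bounds the last commutator. The operator
\[
[d_T,JQ]=(d_TJ-Jd)Q-J(Qd_T-dQ)
\]
and its adjoint are fiberwise integral operators whose kernels contain a factor $\gamma_T\,d\chi$. They are $O(e^{-cT})$ in every norm $\|\cdot\|_{(s)}$.
\end{proof}

\section{Spectral gap of the deformed Hodge Laplacian}\label{s6}
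In this section, we show that the eigenforms below $\Lambda T$ are close to the image of $J$. We then compare the spectral projections of $D_T^2$ and $\Delta_S$. Throughout, $0<\theta<\Lambda$ is fixed.

\begin{proposition}\label{gap}
For large $T$, every $z\in\Omega^*(M)^G$ with $Qz=0$ satisfies $\|D_Tz\|^2\geqslant\theta T\|z\|^2$.
\end{proposition}
\begin{proof}
Fix $\theta<\theta'<\Lambda$, and let $\rho=T^{-2/5}$. Choose functions $\chi_1,\chi_2$ of $|y|$ with $\chi_1^2+\chi_2^2=1$ and $|d\chi_a|\lesssim\rho^{-1}$, such that $\chi_1=1$ for $|y|\leqslant\rho$ and $\chi_1=0$ for $|y|\geqslant2\rho$. Then
\begin{equation}\label{ims}
\|D_Tz\|^2=\|D_T(\chi_1z)\|^2+\|D_T(\chi_2z)\|^2-O(T^{4/5})\|z\|^2.
\end{equation}
On the support of $\chi_2$, we have $T^2|df|^2\gtrsim T^{6/5}$. By \eqref{bochner}, $\|D_T(\chi_2z)\|^2\geqslant\theta'T\|\chi_2z\|^2$.

Let $v=\chi_1z$. Using parallel transport along the rays of $N_x$, we regard $v|_{N_x}$ as a $G_x$-invariant function $v_x$ with values in $\wedge^*T_x^*M$. On the support of $v$, the metric of the fibers and the volume density differ from their values at $y=0$ by factors $1+O(\rho)$. The connection matrices are bounded, and
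\[
T^2|df|^2=T^2\sum_a\sigma_a^2t_a^2+O(T^{4/5}),\qquad TL=T\sum_a\sigma_a[e^a\wedge,\iota_{e_a}]+O(T^{3/5}).
\]
We insert this in \eqref{bochner}, and discard from $|\nabla v|^2$ the derivatives orthogonal to the fibers. This gives
\[
\|D_Tv\|^2\geqslant(1-o(1))\int_S(\cH_{x,T}v_x,v_x)\,dv_S-o(T)\|v\|^2.
\]
By rescaling, $\cH_{x,T}$ is equivariantly unitarily equivalent to $T\cH_{x,1}$. Its kernel consists of the forms $\gamma_T\,\eta\wedge\xi_0^-$ with $\eta\in\wedge^*T_x^*S\otimes\cE_x$. By \eqref{why}, the fiberwise projection of $v$ onto these kernels has norm $\|J^*v\|+o(1)\|v\|$. The $L^2$ mass of $\gamma_T$ outside $|y|\leqslant\rho$ tends to zero, so by \eqref{adjoint},
\[
\|J^*v\|\leqslant\|J^*z\|+o(1)\|z\|=\|(J^*-Q)z\|+o(1)\|z\|=o(1)\|z\|.
\]
The definition of $\Lambda$ now gives $\|D_Tv\|^2\geqslant\theta'T\|v\|^2-o(T)\|z\|^2$, and \eqref{ims} finishes the proof.
\end{proof}

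\begin{proposition}\label{local}
For each $s\geqslant0$ and all $u\in F_T^*(\theta T)$,
\begin{gather}
\|u-JQu\|_{(s)}\lesssim T^{-1/2}\|u\|,\label{near}\\
\|(Q-J^*)u\|\lesssim T^{-1}\|u\|,\qquad\|Qu\|^2=(1+O(T^{-1}))\|u\|^2.\label{better}
\end{gather}
\end{proposition}
\begin{proof}
Let $X$ be the restriction of $1-JQ$ to the finite-dimensional space $F_T^*(\theta T)$, which $D_T$ preserves. Then $QX=0$. By \eqref{comm} and Lemma \ref{elliptic},
\begin{equation}\label{XD}
\|D_TXu-XD_Tu\|_{(s)}\lesssim\|u\|.
\end{equation}
Applying Proposition \ref{gap} with some $\theta'\in(\theta,\Lambda)$, we get
\[
\sqrt{\theta'T}\,\|X\|\leqslant\sqrt{\theta T}\,\|X\|+O(1).
\]
This proves \eqref{near} for $s=0$. By Lemma \ref{elliptic} and \eqref{XD},
\[
\|Xu\|_{(s+1)}\lesssim\|X(T^{-1/2}D_Tu)\|_{(s)}+T^{-1/2}\|u\|+\|Xu\|_{(s)},
\]
so \eqref{near} follows by induction. Finally, \eqref{better} follows from \eqref{adjoint}, \eqref{near}, and the identities
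\begin{align*}
(Q-J^*)u&=(1-J^*J)Qu+(Q-J^*)Xu,\\
\|u\|^2&=\|JQu\|^2+2\big(Qu,(J^*-Q)Xu\big)+\|Xu\|^2.\qedhere
\end{align*}
\end{proof}

The gain from $T^{-1/2}$ in \eqref{adjoint} to $T^{-1}$ in \eqref{better} is the source of the optimal order in Theorem \ref{main}.

\begin{proposition}\label{proj}
Let $1/T\leqslant\alpha\leqslant\theta T$. Then
\begin{align}
\|(1-\Pi_\beta)QP_\alpha\|&\lesssim T^{-1}\big(1-\sqrt{\alpha/\beta}\big)^{-1}&&\text{if }\beta>\alpha,\label{up}\\
\|\Pi_\beta Q(1-P_\alpha)\|&\lesssim T^{-1}\big(1-\sqrt{\beta/\alpha}\big)^{-1}+T^{-1/2}&&\text{if }0\leqslant\beta<\alpha.\label{down}
\end{align}
\end{proposition}
\begin{proof}
Let $R=Q-J^*$. By \eqref{chain} and its adjoint,
\begin{equation}\label{sylv}
QD_T-D_SQ=Rd_T^*-d^*R+E,\qquad\|E\|=O(e^{-cT}).
\end{equation}
Fix $\theta'\in(\theta,\Lambda)$ and put $P=P_{\theta'T}$. We have $\|R\|\lesssim T^{-1/2}$ and $\|RP\|\lesssim T^{-1}$. The operator $d_T^*$ commutes with the $P_\alpha$, and $d^*$ commutes with the $\Pi_\beta$. Also, $d_T^*D_T^{-1}$ and $D_S^{-1}d^*$ have norm at most $1$ on the complements of the kernels.

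For $V=(1-\Pi_\beta)QP_\alpha$, equation \eqref{sylv} gives
\[
V=D_S^{-1}VD_T-D_S^{-1}(1-\Pi_\beta)(Rd_T^*-d^*R+E)P_\alpha.
\]
Since $\beta>\alpha\geqslant1/T$, it follows that
\[
\|V\|\leqslant\sqrt{\alpha/\beta}\,\|V\|+2\|RP\|+\sqrt T\,\|E\|.
\]
This proves \eqref{up}.

For \eqref{down}, let $P'$ be either $P-P_\alpha$ or $1-P$, and let $V=\Pi_\beta QP'$. Then
\[
V=D_SVD_T^{-1}+\Pi_\beta(Rd_T^*-d^*R+E)P'D_T^{-1}.
\]
In the first case, $\|V\|\leqslant\sqrt{\beta/\alpha}\,\|V\|+2\|RP\|+\sqrt T\,\|E\|$. In the second case, $\|V\|\leqslant\sqrt{\theta/\theta'}\,\|V\|+2\|R\|+\sqrt T\,\|E\|$. Adding the two resulting bounds gives \eqref{down}.
\end{proof}

\section{Analytic realization}\label{s7}
In this section, we prove Theorem \ref{main}. As in \cite{BZ}, after normalization only the integral over the local unstable discs matters. We denote it by
\[
I_Tu=n_T\sum_jI_j\big(e^{T(f-f_j)}u\big).
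\]

\begin{lemma}\label{tail}
For any fixed $\theta>0$, all $u\in F_T^*(\theta T)$ and all $\beta\geqslant0$,
\[
\|\cN_T\Phi_Tu-I_Tu\|+\|\cN_Tp_\beta\Phi_Tu-\Pi_\beta I_Tu\|\lesssim e^{-cT}\|u\|.
\]
\end{lemma}
\begin{proof}
By \ref{t2}, the $j$-th component of $\cN_T\Phi_Tu-I_Tu$ is $n_TB_j(e^{T(f-f_j)}u|_{M_{j-1}})$. On $M_{j-1}$, we have $f-f_j\leqslant-\varepsilon^2/2$. By Lemma \ref{elliptic} and the continuity of $B_j$, this component is $O(e^{-cT})\|u\|$ in every $C^l$ norm. Likewise, every $C^l$ norm of $\cN_T\Phi_Tu$ is at most a power of $T$ times $\|u\|$.

The locally constant function $\cN_T$ commutes with $\Pi_\beta$ and $h_\beta$. So by \eqref{pbeta},
\begin{equation}\label{conj}
\cN_Tp_\beta\cN_T^{-1}=\Pi_\beta\sum_{l=0}^{r-1}(-\delta_Th_\beta)^l,\qquad\delta_T=\cN_T\delta\cN_T^{-1}.
\end{equation}
By \ref{t1}, each block of $\delta_T$ is a fixed continuous operator multiplied by a power of $T$ and by $e^{-T(f_l-f_j)}$ with $l>j$. The operators $h_\beta$ commute with $\Delta_S$, and are bounded on each Sobolev space uniformly in $\beta$. Hence the terms of \eqref{conj} with $l\geqslant1$, applied to $\cN_T\Phi_Tu$, are $O(e^{-cT})\|u\|$.
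\end{proof}

\begin{lemma}\label{trace}
We have $\|I_Tu\|\lesssim\|u\|_{(m)}$ for all $u$, and $I_TJ=1+O(e^{-cT})$. If $\theta<\Lambda$, then
\[
\|I_Tu-Qu\|\lesssim T^{-1/2}\|u\|\qquad(u\in F_T^*(\theta T)).
\]
\end{lemma}
\begin{proof}
In the variables \eqref{rescale}, the powers of $T$ cancel. The coefficients of $I_Tu$ at $x$ are then bounded by a constant times
\[
\int_{|Y_-|\leqslant\varepsilon\sqrt T}e^{-|Y_-|^2/2}\,|\tilde u(x,Y_-,0)|\,dY_-.
\]
The Cauchy-Schwarz inequality in $Y_-$ and the Sobolev embedding in $Y_+$ give the first bound. Next, $I_TJ$ is multiplication by the integral of $\chi U_T^-$ over $N_x^-$, which is $1+O(e^{-cT})$. The last estimate follows from \eqref{near} and
\[
I_Tu-Qu=I_T(u-JQu)+(I_TJ-1)Qu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{tail} and \ref{trace}, for all $u\in F_T^*(\theta T)$ and $\beta\geqslant0$,
\begin{equation}\label{final}
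\|\cN_T\Phi_Tu-Qu\|+\|\cN_Tp_\beta\Phi_Tu-\Pi_\beta Qu\|\lesssim T^{-1/2}\|u\|.
\end{equation}
Together with \eqref{better}, this gives the estimate in (1), and hence injectivity. We saw in Section \ref{s4} that $\Phi_T$ is a quasi-isomorphism.

For (2), let $T\geqslant K$. Under either condition on $\beta$, the factor $1-\sqrt{\alpha/\beta}$ or $1-\sqrt{\beta/\alpha}$ in Proposition \ref{proj} is at least $K/(4T)$. We fix $K$ so large that the corresponding norm in \eqref{up} or \eqref{down} is at most $1/4$ for large $T$.

If $\beta\geqslant(1+K/T)\alpha$ and $u\in F_T^*(\alpha)$, then \eqref{final} and \eqref{better} give
\[
\|p_\beta\Phi_Tu\|_T\geqslant\|Qu\|-\|(1-\Pi_\beta)Qu\|-O(T^{-1/2})\|u\|\geqslant\tfrac12\|u\|.
\]
So $p_\beta\Phi_T$ is injective.

Now let $\beta\leqslant(1-K/T)\alpha$. For $\omega\in\im\Pi_\beta$, put $u=P_\alpha Q^*\omega$. Then
\[
\Pi_\beta Qu=\Pi_\beta QQ^*\omega-\Pi_\beta Q(1-P_\alpha)Q^*\omega,
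\]
and $QQ^*=1+O(T^{-1/2})$ by Proposition \ref{JQ}. By \eqref{final}, the endomorphism $\cN_Tp_\beta\Phi_TP_\alpha Q^*$ of $\im\Pi_\beta$ is within $1/2$ of the identity. It is invertible, so $p_\beta\Phi_T$ is surjective.

Under the hypothesis of (3), the quotient map $p_\beta$ is the same for all $\beta$ in the given interval. Thus (3) follows from (2).
\end{proof}

\section{Examples and corollaries}\label{s8}
In this section, we first show that Theorem \ref{main} is optimal and prove Corollary \ref{orbits}. We then determine the eigenvalues of $D_T^2$ below $\Lambda T$.

\begin{proposition}\label{sharp}
Let $\theta>\Lambda$. For large $T$, there is a nonzero $u\in F_T^*(\theta T)$ with $\|\Phi_Tu\|_T\leqslant\frac12\|u\|$.
\end{proposition}
\begin{proof}
Choose $x_0\in S$ with $\lambda\coloneqq\Lambda_{x_0}<\theta$, and a $G_{x_0}$-invariant unit eigenvector $\psi_{x_0}$ of $\cH_{x_0,1}$ for $\lambda$. It is a polynomial times $e^{-|y|^2/2}$. By averaging, we extend it to a smooth invariant family $\psi_x$ of the same form, with bounded degree. We subtract from $\psi_x$ its projection onto $\ker\cH_{x,1}$.

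Given a small $\eta>0$, choose an invariant function $\zeta$ on $S$ with $\int\zeta^2dv_S=1$, on whose support $\|\psi_x\|\geqslant1/2$ and $\|(\cH_{x,1}-\lambda)\psi_x\|\leqslant\eta$. With the identification used in Proposition \ref{gap}, put
\[
v=\zeta\chi\,T^{(i+i')/4}\psi_x(\sqrt Ty),\qquad\omega=I_Tv,\qquad v'=v-J\omega.
\]
Below, $o(1)$ refers to $T\to\infty$ with $\eta$ fixed, and the constants in $\lesssim$ do not depend on $\eta$. For fixed $\eta$, the form $\omega$ is bounded in $C^\infty$, and $\|\omega\|\lesssim1+o(1)$. In the variables \eqref{rescale}, every derivative along $S$ in $T^{-1}D_T^2$ and in $\|\cdot\|_{(s)}$ carries a factor $T^{-1/2}$. So \eqref{bochner} gives
\begin{gather*}
\|v\|\geqslant\tfrac12-o(1),\qquad\|J^*v\|=o(1),\qquad\|v'\|_{(2m)}\lesssim1+o(1),\\
\|(T^{-1}D_T^2-\lambda)v\|\leqslant\eta+o(1),\qquad\|T^{-1}D_T^2J\omega\|=o(1).
\end{gather*}
Hence $\|v'\|\geqslant\frac12-o(1)$, and $z=(1-P_{\theta T})v'$ satisfies $\|z\|\lesssim\eta+o(1)$. By Lemma \ref{elliptic},
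\[
\|z\|_{(m)}^2\lesssim\sum_{l\leqslant m}\big(z,(T^{-1}D_T^2)^lv'\big)\lesssim\eta+o(1).
\]
Lemma \ref{trace} gives $\|I_Tv'\|=o(1)$. Thus $u=v'-z\in F_T^*(\theta T)$ satisfies $\|I_Tu\|\lesssim\sqrt\eta+o(1)$, and $\|u\|\geqslant1/4$ for small $\eta$ and large $T$. We conclude by Lemma \ref{tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbits}]
An invariant form on an orbit is determined by its value at one point. So $\cC^*$ is finite dimensional, and $\cC^*(\beta)=\cC^*$ exactly when $\beta\geqslant\alpha_0$. The isomorphism follows from Theorem \ref{main}(3), with $K'=2K\alpha_0+1$. If $\alpha<\alpha_0$ is fixed, Theorem \ref{main}(2) gives $\dim F_T^*(\alpha)<\dim\cC^*$. If $\theta>\Lambda$, the form in Proposition \ref{sharp} does not lie in $F_T^*(\alpha_0+1)$, by Theorem \ref{main}(1). Therefore $\dim F_T^*(\theta T)>\dim F_T^*(\alpha_0+1)=\dim\cC^*$.
\end{proof}

\begin{example}\label{torus}
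Let $G$ be trivial, $M=(\mathbb R/2\pi\mathbb Z)^2$ with coordinates $(x,t)$, and $f=1-\cos t$. We use the metric $dt^2+(1+f)^{-1}dx^2$. The only critical circle of index zero is $t=0$, so the eigenvalues of $\Delta_S$ on $\cC^0$ are $0,1,1,4,4,\dots$. On functions $e^{-Tf}\phi(t)e^{\sqrt{-1}\,lx}$, the Rayleigh quotient of $D_T^2$ is
\[
\int\big(|\phi'|^2+l^2(1+f)|\phi|^2\big)\,d\nu\Big/\int|\phi|^2\,d\nu,
\]
where $\nu$ is the probability measure proportional to $e^{-2Tf}(1+f)^{-1/2}dt$.

Let $\bar\phi=\int\phi\,d\nu$. Corollary \ref{orbits}, applied to $f$ on the circle, gives the Poincar\'e inequality
\[
\int|\phi'|^2d\nu\gtrsim T\int|\phi-\bar\phi|^2d\nu,
\]
since the bounded factor $(1+f)^{-1/2}$ only changes the constant. We also have $\int f\,d\nu\gtrsim1/T$ and $|\phi|^2\geqslant\frac12|\bar\phi|^2-|\phi-\bar\phi|^2$. Hence the quotient is at least $1+c/T$ when $l\neq0$, and for $l=0$ the nonzero eigenvalues are $\gtrsim T$. For $\alpha=1+c/(2T)$, it follows that $\dim F_T^0(\alpha)=1$, while $\dim\cC^0(\beta)=3$ for $1\leqslant\beta<4$. So $K/T$ cannot be replaced by $o(1/T)$ in Theorem \ref{main}.
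\end{example}

Now fix a degree $k$. Let $\lambda_1(T)\leqslant\lambda_2(T)\leqslant\cdots$ be the eigenvalues of $D_T^2$ on $\Omega^k(M)^G$, and let $\mu_1\leqslant\mu_2\leqslant\cdots$ be those of $\Delta_S$ on $\cC^k$. The first corollary extends the convergence theorem of \cite{P} to all metrics and to eigenvalues of order $T$.

\begin{corollary}\label{large}
Let $\theta<\Lambda$. Then $\lambda_l(T)=(1+O(1/T))\mu_l$, uniformly for all $l$ with $0<\mu_l\leqslant\theta T$.
\end{corollary}
\begin{proof}
We apply Theorem \ref{main}(2) in degree $k$, with a slightly larger $\theta$. For $\alpha=\mu_l/(1-K/T)$, surjectivity gives $\dim F_T^k(\alpha)\geqslant l$. For $\alpha=(1-2K/T)\mu_l$, injectivity gives $\dim F_T^k(\alpha)<l$.
\end{proof}

The remaining eigenvalues are computed by a finite matrix. Equip the complex $\cC^*(0)=\ker\Delta_S$, whose differential is $p_0\partial$, with the norm $\|\cdot\|_T$. Let $\nu_1(T)\leqslant\dots\leqslant\nu_b(T)$ be the eigenvalues of its Laplacian in degree $k$, where $b=\dim\cC^k(0)$.

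\begin{corollary}\label{small}
For $1\leqslant l\leqslant b$, we have $\lambda_l(T)=(1+O(1/T))\,\nu_l(T)$. Moreover, either $\lambda_l(T)=0$ for all $T$, or
\[
\lambda_l(T)\sim a\,T^qe^{-2\ell T}\qquad\text{for some }a>0,\ q\in\tfrac12\mathbb Z,\ \ell>0.
\]
\end{corollary}
\begin{proof}
Fix $\alpha>0$ below the positive spectrum of $\Delta_S$. By Theorem \ref{main}, $p_0\Phi_T:F_T^*(\alpha)\to\cC^*(0)$ is a cochain isomorphism. Let $u\in F_T^*(\alpha)$. From \eqref{better} and \eqref{up}, we get
\begin{equation}\label{zero}
\|\Pi_0Qu\|=(1+O(1/T))\|u\|.
\end{equation}
So $p_0\Phi_T$ and its inverse are bounded, by \eqref{final}. By \eqref{conj}, the differential of $\cC^*(0)$ is $O(e^{-cT})$ in the norm $\|\cdot\|_T$. Hence $\|d_Tu\|\lesssim e^{-cT}\|u\|$. By Lemma \ref{elliptic}, the same bound holds for the $C^0$ norm of $d_Tu$, with a smaller $c$.

We claim that $\Pi_0(Q-I_T)u=O(e^{-cT})\|u\|$. Put $v=e^{T(f-f_S)}u$ on $\{|y|\leqslant\varepsilon\}$, and let $\mathsf p(y)=y_-$. The homotopy $y_-+sy_+$, $0\leqslant s\leqslant1$, gives
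\[
v=\mathsf p^*v+d\mathsf kv+\mathsf kdv,
\]
where $\mathsf k$ is the usual homotopy operator. Since $f$ is nondecreasing in $s$,
\[
|\mathsf kv|\lesssim e^{T(f-f_S)}\|u\|_{C^0},\qquad|\mathsf kdv|\lesssim e^{T(f-f_S)}\|d_Tu\|_{C^0}.
\]
We insert the three terms in \eqref{Q}. The first contributes $I_Tu$ up to an exponentially small error, because $U_T^+$ has fiber integral $1$. The second contributes an exact form, which $\Pi_0$ annihilates, and an exponentially small term containing $d\chi$. The third is exponentially small. This proves the claim.

By the claim, \eqref{zero} and Lemma \ref{tail}, we have $\|p_0\Phi_Tu\|_T=(1+O(1/T))\|u\|$. So the singular values of the two differentials agree up to factors $1+O(1/T)$, which proves the first statement.

For the second, call $T^qe^{-2\ell T}$ with $q\in\frac12\mathbb Z$ and $\ell\in\mathbb R$ a monomial. In suitable orthonormal bases, each differential of $\cC^*(0)$ is a constant matrix multiplied on both sides by diagonal matrices, whose entries are values of $\cN_T^{\pm1}$. Let $s_1\geqslant\dots\geqslant s_n>0$ be the squares of its nonzero singular values. Their $l$-th elementary symmetric function $E_l$ is the sum of the squares of the $l\times l$ minors. It is therefore a positive combination of monomials. Since $E_l$ is comparable to $s_1\cdots s_l$, each $s_l$ is comparable to a monomial $\mathfrak m$. The ratio $z=s_l/\mathfrak m$ satisfies
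\[
\sum_{j=0}^n(-1)^jE_j\,\mathfrak m^{-j}z^{n-j}=0.
\]
After division by the largest monomial that occurs, this polynomial converges to a nonzero polynomial. So the bounded continuous function $z(T)$ has finitely many limit points, and hence converges to a positive number. The nonzero $\nu_l(T)$ are obtained by ordering such functions $s_l$, and $\ell>0$ because they are exponentially small. Finally, the multiplicity of the eigenvalue zero is $\dim H^k(M)^G$ for all $T$.
\end{proof}

\begin{remark}
Let $G$ be trivial. The exponents $\ell$ are the lengths of the finite bars in the bar code of $f$, by Le Peutrec, Nier and Viterbo \cite{LNV2}. Prefactors were obtained for generic Morse functions in all degrees in \cite{LNV1}, and for arbitrary Morse functions in degree zero in \cite{Mi}. For Morse-Bott functions, Assal, Bony and Michel \cite{ABM} obtained full expansions in degree zero under a genericity assumption. They suggest relaxing that assumption and passing to forms of higher degree. Corollary \ref{small} does both, at leading order, on closed manifolds.
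\end{remark}

\begin{example}
Let $G$ be trivial, and let $Z$ and $Z'$ be critical components of index $0$ and $1$, with $\cE$ trivial on $Z'$. The constant functions $1_Z$ and $1_{Z'}$ satisfy
\[
\frac{\|1_{Z'}\|_T^2}{\|1_Z\|_T^2}=\Big(\frac T\pi\Big)^{1+(\dim Z'-\dim Z)/2}\,
\frac{\int_{Z'}|\sigma_-|\,|\det A|^{-1/2}\,dv_S}{\int_Z|\det A|^{-1/2}\,dv_S}\;e^{-2T(f(Z')-f(Z))},
\]
where $\sigma_-$ is the negative eigenvalue of $A$. This is the leading term of the Eyring-Kramers formula in \cite{ABM} for a well $Z$ with separating saddle $Z'$, after setting $h=1/T$ and dividing their operator by $h^2$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABM} M. Assal, J.-F. Bony, and L. Michel. Metastable diffusions with degenerate drifts. arXiv:2202.02208.
\bibitem{AB} D. M. Austin and P. J. Braam. Morse-Bott theory and equivariant cohomology. In \emph{The Floer Memorial Volume}, Progr. Math. 133, pages 123--183. Birkh\"auser, 1995.
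\bibitem{BHN} E. Bao, R. Huq, and S. Ning. Equivariant Morse-Bott cohomology through stabilization. arXiv:2601.16119.
\bibitem{Bi} J.-M. Bismut. The Witten complex and the degenerate Morse inequalities. \emph{J. Differential Geom.}, 23:207--240, 1986.
\bibitem{BL} J.-M. Bismut and G. Lebeau. Complex immersions and Quillen metrics. \emph{Publ. Math. IH\'ES}, 74, 1991.
\bibitem{BZ} J.-M. Bismut and W. Zhang. Milnor and Ray-Singer metrics on the equivariant determinant of a flat vector bundle. \emph{Geom. Funct. Anal.}, 4:136--212, 1994.
\bibitem{Bott} R. Bott. Nondegenerate critical manifolds. \emph{Ann. of Math.}, 60:248--261, 1954.
\bibitem{BT} R. Bott and L. W. Tu. \emph{Differential Forms in Algebraic Topology}. Springer, 1982.
\bibitem{Bu} D. Burghelea. A short course on Witten Helffer-Sj\"ostrand theory. arXiv:math/0101063.
\bibitem{BH} D. Burghelea and S. Haller. The geometric complex of a Morse-Bott-Smale pair and an extension of a theorem by Bismut-Zhang. arXiv:math/0409166.
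\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.}, 7:1--46, 1970.
\bibitem{HS4} B. Helffer and J. Sj\"ostrand. Puits multiples en m\'ecanique semi-classique IV: \'Etude du complexe de Witten. \emph{Comm. Partial Differential Equations}, 10:245--340, 1985.
\bibitem{HS6} B. Helffer and J. Sj\"ostrand. Puits multiples en m\'ecanique semi-classique VI: Cas des puits sous-vari\'et\'es. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 46:353--372, 1987.
\bibitem{HSBott} B. Helffer and J. Sj\"ostrand. A proof of the Bott inequalities. In \emph{Algebraic Analysis}, Vol. I, pages 171--183. Academic Press, 1988.
\bibitem{JQY} G. Jayasinghe, H. Quan, and X. Yu. Witten instanton complex and Morse-Bott inequalities on stratified pseudomanifolds. arXiv:2412.12003.
\bibitem{L} J. Latschev. Gradient flows of Morse-Bott functions. \emph{Math. Ann.}, 318:731--759, 2000.
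\bibitem{LNV1} D. Le Peutrec, F. Nier, and C. Viterbo. Precise Arrhenius law for $p$-forms: The Witten Laplacian and Morse-Barannikov complex. arXiv:1105.6007.
\bibitem{LNV2} D. Le Peutrec, F. Nier, and C. Viterbo. Bar codes of persistent cohomology and Arrhenius law for $p$-forms. arXiv:2002.06949.
\bibitem{MQ} V. Mathai and D. Quillen. Superconnections, Thom classes, and equivariant differential forms. \emph{Topology}, 25:85--110, 1986.
\bibitem{Mi} L. Michel. About small eigenvalues of the Witten Laplacian. \emph{Pure Appl. Anal.}, 1:149--206, 2019.
\bibitem{P} I. Prokhorenkov. Morse-Bott functions and the Witten Laplacian. \emph{Comm. Anal. Geom.}, 7:841--918, 1999.
\bibitem{Ta} M. E. Taylor. \emph{Partial Differential Equations I}. Springer, 1996.
\bibitem{Wa} A. G. Wasserman. Equivariant differential topology. \emph{Topology}, 8:127--150, 1969.
\bibitem{W} E. Witten. Supersymmetry and Morse theory. \emph{J. Differential Geom.}, 17:661--692, 1982.
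\bibitem{Zhang} W. Zhang. \emph{Lectures on Chern-Weil Theory and Witten Deformations}. World Scientific, 2001.
\bibitem{Zhou} Z. Zhou. Morse-Bott cohomology from homological perturbation theory. arXiv:1902.06587.
\bibitem{Z} H. Zhuang. Analytic and topological realizations of the invariant Thom-Smale complex. arXiv:2311.10417.
\end{thebibliography}
\end{document}
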